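\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ph}{p^{\wedge}}
\newcommand{\pc}{p^{\vee}}
\newcommand{\SLTB}{\textsc{SLTB}$_{\mathrm{TC}}$}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}

\title{Staircases for Scheduling with a Limited Testing Budget\\[0.3em]
\large A Short Proof of the Offline Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In scheduling with a limited testing budget, each job can be shortened by a test with a job-specific cost, and all tests are paid from one budget. Damerius, Kling, Li, Xu, and Zhang (ESA 2023) proved that minimizing the total completion time on a single machine is NP-hard and admits a PTAS. Their scheme rounds a linear program in three phases.

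We prove the PTAS in about one page. If every position of the schedule has a cap on its processing time, then the cheapest way to meet the caps is an assignment problem, and it suffices to try polynomially many vectors of caps. The algorithm is combinatorial, and the exponent of its running time is $O(1/\epsilon)$ instead of $O(1/\epsilon^2)$. For completeness, we also give a shortened version of the hardness proof.
\end{abstract}

\section{Introduction}

The time that a job needs can often be reduced by work done in advance, as when a program is optimized before it is run. D\"urr, Erlebach, Megow, and Mei{\ss}ner~\cite{DEMM} modeled this as \emph{scheduling with testing}, where the preliminary work, called a test, occupies the machine. Damerius, Kling, Li, Xu, and Zhang~\cite{DKLXZ} introduced a variant in which tests use a separate, limited resource.

Informally, job $j$ takes time $\ph_j$ unless we pay $c_j$ to test it, in which case it takes time $\pc_j\le\ph_j$. We may spend at most $B$ in total, and we want to minimize the total completion time on one machine. We consider the \emph{offline} problem, in which all these numbers are known, and denote it by \SLTB{} as in~\cite{DKLXZ}. The difficulty is that the gain from testing a job depends on its place in the schedule, which depends on the other tests.

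The main theorem of~\cite{DKLXZ} is that \SLTB{} admits a polynomial-time approximation scheme (PTAS). To our knowledge, their LP-rounding argument is the only previous proof. They ask whether a faster, combinatorial algorithm exists.

\subsection{Our Contributions}

We give a short proof of this theorem for arbitrary processing times and testing costs, with no violation of the budget (Theorem~\ref{thm:ptas}). The proof has two lemmas, and its only nontrivial external tool is the Hungarian method. The resulting algorithm answers the question above; see Table~\ref{tab:results}. We also include the accompanying NP-hardness result, by a condensed form of the original reduction. The results of~\cite{DKLXZ} on makespan and on hidden processing times are not revisited.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & Number of guesses & Solved for each guess & Further steps\\
\hline
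Damerius et al.~\cite{DKLXZ} & $n^{O(1/\epsilon^2)}$ & linear program & three rounding phases\\
Theorem~\ref{thm:ptas} & $(n/\epsilon)^{O(1/\epsilon)}$ & assignment problem & none\\
\hline
\end{tabular}
\caption{The two $(1+\epsilon)$-approximation algorithms for \SLTB{} with $n$ jobs.}
\label{tab:results}
\end{table}

\paragraph{Paper Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:ptas} contains the PTAS with all proofs. Hardness is proved in Appendix~\ref{sec:hardness}.

\subsection{Related Work}

\paragraph{Scheduling with Testing}
Armbruster, Rohwedder, Weltge, Wiese, and Zhang~\cite{ARWWZ} solve \SLTB{} exactly in polynomial time when all testing costs are equal, also on identical and uniformly related machines. When all $\pc_j$ are zero, testing a job amounts to rejecting it, and one obtains a known NP-hard problem of scheduling with rejection; see~\cite{HPST}. Damerius et al.~\cite{DKLXZ} give an FPTAS when all $\pc_j$ are equal.

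\paragraph{Assignments and Budgets}
Treating total completion time by assigning jobs to positions is classical~\cite{Horn,Vickson}. In this view, \SLTB{} is a minimum-cost perfect matching problem with a budget. Berger, Bonifaci, Grandoni, and Sch\"afer~\cite{BBGS} give a PTAS for budgeted \emph{maximum-weight} matching. It does not apply directly, since the usual conversion from minimum-cost perfect matching does not preserve approximation ratios.

\paragraph{Ordered Optimization}
Our guessing step comes from work on ordered median and minimum-norm problems, by Aouad and Segev~\cite{AS}, Byrka, Sornat, and Spoerhase~\cite{BSS}, Chakrabarty and Swamy~\cite{CS}, and Ibrahimpur and Swamy~\cite{IS}. In particular, \cite{CS} guesses the sorted cost vector of an optimum approximately, at geometrically spaced coordinates, in polynomial time. Lemma~\ref{lem:staircase} adapts this technique from non-increasing weights to the weights $1,2,\dots,n$, and we prove it from scratch. Our contribution is the observation that this guess reduces \SLTB{} to an ordinary assignment problem.

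\section{Preliminaries}\label{sec:prelim}

An \emph{instance} $\mathcal I$ has jobs $J=[n]$ and a budget $B\ge0$. Job $j$ has processing times $0\le\pc_j\le\ph_j$ and a testing cost $c_j\ge0$. All numbers are rational, and $|\mathcal I|$ is the encoding length.

A \emph{schedule} $S$ consists of a set $J_\vee\subseteq J$ of tested jobs and an order in which the jobs run, without idle time or preemption. Job $j$ takes time $\pc_j$ if $j\in J_\vee$ and $\ph_j$ otherwise. The \emph{testing cost} of $S$ is $\sum_{j\in J_\vee}c_j$, and $S$ is \emph{feasible} if this is at most $B$.

As in~\cite{DKLXZ}, positions are counted from the end, so position $1$ holds the last job. The \emph{profile} of $S$ is the vector $q=(q_1,\dots,q_n)$, where $q_i$ is the time taken by the job in position $i$. This time is part of exactly $i$ completion times. Hence the total completion time is
\[
C(q):=\sum_{i=1}^n i\,q_i .
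\]
We write $\OPT$ for its minimum over all feasible schedules. Vectors are compared entrywise, and $q\le u$ implies $C(q)\le C(u)$.

We use two standard facts. First, for a fixed set $J_\vee$, an order with $q_1\ge\dots\ge q_n$ is optimal, since swapping two jobs with $i<i'$ and $q_i<q_{i'}$ decreases $C$. Second, in a bipartite graph with rational edge weights, the Hungarian method finds a minimum-weight perfect matching, or reports that no perfect matching exists, in polynomial time~\cite{Kuhn,Schrijver}.

\section{Overview of Techniques}\label{sec:overview}

The full offline result of Damerius et al.\ is the following. It is the combination of Theorems~\ref{thm:ptas} and~\ref{thm:hardness} below.

\begin{theorem}[\cite{DKLXZ}]\label{thm:main}
\SLTB{} has a PTAS. It is NP-hard, already when $\pc_j=0$ for all $j$.
\end{theorem}

The original proof minimizes the total completion time over fractional assignments, with the budget as a side constraint. That constraint destroys integrality. Restoring it requires shifting along cycles, repeatedly cutting a remaining cycle into paths, and a charging argument for positions that receive two jobs.

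We exchange the roles of the two criteria. We control the total completion time by a cap $u_i$ on the processing time in each position $i$, and we minimize the testing cost. The caps only determine which job may go where, and at what price, so no side constraint remains. If the caps lie above the profile of an optimal schedule, the cheapest assignment is automatically within budget.

It remains to find such caps with $C(u)$ close to $\OPT$. We round the optimal profile up to a staircase on a grid that is geometric in both position and processing time. The grid has $O(\epsilon^{-1}\log(n/\epsilon))$ lines in each direction. A staircase is determined by the lines it uses, so we can try all staircases.

\section{A PTAS for SLTB under Total Completion Time Minimization}\label{sec:ptas}

This section proves the main theorem in the following form.

\begin{theorem}\label{thm:ptas}
For every instance $\mathcal I$ of \SLTB{} and every $\epsilon\in(0,1/2]$, a feasible schedule with total completion time at most $(1+\epsilon)\OPT$ can be computed deterministically in time $(n/\epsilon)^{O(1/\epsilon)}\cdot\poly(|\mathcal I|)$.
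\end{theorem}

\subsection{Caps and Assignments}

A schedule \emph{fits} a vector $u\in\mathbb Q_{\ge0}^n$ if its profile is at most $u$.

\begin{lemma}\label{lem:assignment}
Given $u$, we can find in polynomial time a schedule $S(u)$ of minimum testing cost among all schedules that fit $u$, or report that no schedule fits $u$.
\end{lemma}

\begin{proof}
Join job $j$ to position $i$ if $\pc_j\le u_i$. Give this edge weight $0$ if $\ph_j\le u_i$, and weight $c_j$ otherwise. A perfect matching yields a schedule that fits $u$: put each job $j$ in its matched position $i$, and test it exactly when $\ph_j>u_i$. The testing cost equals the weight of the matching. Conversely, a schedule that fits $u$ places the jobs along a perfect matching, and it must test every job whose $\ph_j$ exceeds the cap of its position. So its testing cost is at least the weight of that matching. A minimum-weight perfect matching therefore gives $S(u)$.
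\end{proof}

\subsection{Staircases}

Let $\delta:=1/\lceil 8/\epsilon\rceil$ and $r:=1+\delta$, and let $m$ be the least integer with $r^m\ge n^2/\delta$. For $L\ge0$, define grids of positions and of values by
\[
G:=\{\lceil r^k\rceil : k=0,\dots,m\},
\qquad
V_L:=\{L\,r^{-k} : k=0,\dots,m\}.
\]

\begin{definition}
An \emph{$L$-staircase} is a vector $u_1\ge\dots\ge u_n$ with entries in $V_L$ such that $u_i<u_{i-1}$ holds only for $i\in G$.
\end{definition}

The next lemma says that every sorted profile lies below a staircase of almost the same value.

\begin{lemma}\label{lem:staircase}
Let $q_1\ge\dots\ge q_n\ge0$ and $L=q_1$. There is an $L$-staircase $u\ge q$ with $C(u)\le(1+\epsilon)\,C(q)$.
\end{lemma}

\begin{proof}
\emph{Rounding the positions.} For $i\in[n]$, let $h(i)$ be the largest element of $G$ that is at most $i$. As $i\le r^m$, some $k\in\{0,\dots,m\}$ satisfies $r^k\le i<r^{k+1}$. Then $\lceil r^k\rceil\le i$, so $h(i)\ge r^k>i/r$. Put $v_i:=q_{h(i)}$. The vector $v$ is non-increasing, drops only at positions in $G$, and satisfies $q_i\le v_i\le L$.

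Let $d_k:=q_k-q_{k+1}\ge0$, where $q_{n+1}:=0$, so that $q_i=\sum_{k\ge i}d_k$. Since $h(i)\le k$ implies $i<rk$,
\[
C(v)=\sum_{k=1}^n d_k\sum_{i:\,h(i)\le k} i
\;\le\;\sum_{k=1}^n d_k\,\frac{rk(rk+1)}2
\;\le\; r^2\sum_{k=1}^n d_k\,\frac{k(k+1)}2=r^2\,C(q).
\]

\emph{Rounding the values.} Let $u_i$ be the smallest element of $V_L$ that is at least $v_i$. Then $u$ is an $L$-staircase and $u\ge q$. For each $i$, either $u_i\le r v_i$ or $u_i=Lr^{-m}\le\delta L/n^2$. Using $\sum_{i=1}^n i\le n^2$ and $L\le C(q)$, we get
\[
C(u)\le r\,C(v)+\delta L\le(r^3+\delta)\,C(q)\le(1+8\delta)\,C(q)\le(1+\epsilon)\,C(q).\qedhere
\]
\end{proof}

\subsection{The Complete Algorithm}

Algorithm~\ref{alg:ptas} tries every candidate for the longest processing time of an optimal schedule, and every staircase for that candidate.

\begin{algorithm}[ht]
\caption{\textsc{BestStaircase}}\label{alg:ptas}
\begin{algorithmic}[1]
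\FOR{each $L\in\{\pc_j,\ph_j : j\in J\}$ and each $L$-staircase $u$}
\STATE Compute $S(u)$ by Lemma~\ref{lem:assignment}, and keep it if it exists and is feasible.
\ENDFOR
\RETURN a kept schedule of least total completion time.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Take an optimal schedule $S^*$ with profile $q_1\ge\dots\ge q_n$. The algorithm tries $L=q_1$, and hence the staircase $u$ that Lemma~\ref{lem:staircase} provides for $q$. Since $S^*$ fits $u$, the schedule $S(u)$ exists and its testing cost is at most that of $S^*$. So $S(u)$ is feasible and is kept. Since $S(u)$ fits $u$, its total completion time is at most $C(u)\le(1+\epsilon)\OPT$.

For the running time, note that an $L$-staircase is determined by the set of values it takes and the set of positions where it drops. These are subsets of $V_L$ and $G$, so we can list all $L$-staircases by going through at most $4^{m+1}$ pairs of subsets. From $\log_2(1+\delta)\ge\delta$ we get $m\le1+\delta^{-1}\log_2(n^2/\delta)$. The algorithm thus solves at most
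\[
2n\cdot4^{m+1}\le 32\,n\,(n^2/\delta)^{2/\delta}=(n/\epsilon)^{O(1/\epsilon)}
\]
assignment problems. All numbers involved have length polynomial in $|\mathcal I|$ and $1/\epsilon$.
\end{proof}

\begin{remark}[Identical machines]\label{rem:machines}
The same proof gives a PTAS on $\mu$ identical machines. Let position $i$ be the $w_i$-th last slot of machine $i\bmod\mu$, where $w_i:=\lceil i/\mu\rceil$. Then $C(q)=\sum_i w_iq_i$, and for fixed processing times it is optimal to fill these positions in non-increasing order~\cite{CMM}. Only the bound on $C(v)$ changes. We have $w_{2k}\le2w_k$, and $w_i+w_{k+1-i}\ge w_k$ for $i\le k$, so
\[
\sum_{k<i\le rk}w_i\le2\delta k\,w_k\le4\delta\sum_{i\le k}w_i .
\]
Hence $C(v)\le(1+4\delta)C(q)$, and the ratio is at most $r(1+4\delta)+\delta\le1+10\delta$.
\end{remark}

\section{Conclusion}

The PTAS for \SLTB{} follows from solving one assignment problem for each of polynomially many staircases. The approximation affects only the caps, so the budget is respected exactly and no fractional solution ever arises.

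We do not know whether \SLTB{} has an FPTAS for arbitrary lower processing times. The reduction in Appendix~\ref{sec:hardness} uses exponentially large numbers and does not exclude one.

\appendix

\section{Hardness of \SLTB{}}\label{sec:hardness}

\paragraph{Reduction Overview}
The construction is that of Damerius et al.~\cite{DKLXZ}, except that one sequence of large numbers replaces their two. Each integer of a \textsc{Partition} instance becomes a pair of jobs. The large numbers force exactly one test in every pair, and the choice within the pair charges the integer either to the budget or to the objective.

\begin{theorem}\label{thm:hardness}
\SLTB{} is NP-hard on instances with $\pc_j=0$ for all $j$.
\end{theorem}

\begin{proof}
In \textsc{Partition}, which is NP-hard~\cite{Karp}, we are given positive integers $a_1,\dots,a_N$ with sum $2A$. We ask whether some $X\subseteq[N]$ has $a(X):=\sum_{k\in X}a_k=A$. For $k=N,\dots,1$, define
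\[
W_k:=1+2A+\sum_{l>k}l\,W_l .
\]
Then $W_N=1+2A$ and $W_k=(k+2)W_{k+1}$, so these numbers have polynomial length. Pair $k$ consists of a \emph{light} job with $\ph=c=W_k$ and a \emph{heavy} job with $\ph=W_k+a_k/k$ and $c=W_k+a_k$. All lower processing times are $0$. Set
\[
B:=A+\sum_{k=1}^N W_k,\qquad T:=A+\sum_{k=1}^N k\,W_k .
\]
We show that $\OPT\le T$ if and only if the \textsc{Partition} instance has a solution. We may restrict attention to schedules with non-increasing profiles. As $W_k>W_l+a_l$ for $k<l$, the untested jobs then fill positions $1,2,\dots$ in order of their pairs.

Suppose first that exactly one job of each pair is tested, and let $X$ be the set of pairs whose heavy job is untested. The testing cost is $\sum_kW_k+2A-a(X)$, and the total completion time is $\sum_kkW_k+a(X)$. These are at most $B$ and $T$, respectively, if and only if $a(X)=A$.

Otherwise, let $k$ be the first pair in which the number of tested jobs is not one. If both jobs are tested, the testing cost is at least $\sum_{l\le k}W_l+W_k>B$. If neither is tested, positions $1,\dots,k+1$ hold jobs of length at least $W_1,\dots,W_k,W_k$, so the total completion time is at least $\sum_{l\le k}lW_l+W_k>T$. Both strict inequalities follow from the definition of $W_k$. Hence no such schedule meets both bounds.
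\end{proof}

\end{document}
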